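\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Biharmonic weak maximum principle]{A criterion and sharp thresholds for the biharmonic weak maximum principle in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded Lipschitz domains in $\R^d$, $d\ge4$, in which the weak maximum principle for the biharmonic equation holds. It is equivalent to a boundary $C^{1,\alpha}$ estimate, and to a Liouville theorem in the blow-ups of the domain. We deduce that the threshold in Zhuge's theorem on quasiconvex domains does not depend on the Lipschitz constant. In $\R^4$ we find the optimal exterior cone condition and the optimal Lipschitz constant, which is $0.8019\ldots$. In $\R^d$ we show that the largest admissible Lipschitz perturbation of a convex graph has size of exact order $d^{-1/2}$.
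\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. The weak, or Agmon--Miranda, maximum principle is the estimate
\begin{equation}\label{MP}
\norm{\nabla u}_{L^\infty(\Omega)}\le C\norm{\nabla u}_{L^\infty(\partial\Omega)}
\end{equation}
for solutions of $\Delta^2u=0$. We always assume that $\partial\Omega$ is connected, since otherwise locally constant data violate \eqref{MP}. For smooth domains the estimate goes back to Miranda and Agmon \cite{A60}. For nonsmooth domains the following is known.
\begin{itemize}
\item[(i)] It holds in all Lipschitz domains if $d\le3$, and in $C^1$ domains for all $d$ (Pipher and Verchota \cite{PV93}). It holds in convex domains (Kilty and Shen \cite{KS11}, using the Hessian bound of Mayboroda and Maz'ya \cite{MM08}).
\item[(ii)] At an isolated conical point it is governed by the spectrum of an operator pencil \cite{MP81,MR92}. For $d\ge4$ it may fail outside a thin cone \cite{MR92,PV93}.
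\item[(iii)] It holds in $(\delta,\sigma,R)$-quasiconvex Lipschitz domains if $\delta$ is below a threshold depending on $d$ and the Lipschitz constant (Zhuge \cite{Z20}).
\end{itemize}
Related recent work treats boundary regularity in Reifenberg flat domains \cite{LM25}, and the polyharmonic Dirichlet problem in domains whose normal has small mean oscillation \cite{AMMM26}. These results also assume an unspecified degree of flatness.

We address three questions left by (iii). In which Lipschitz domains is \eqref{MP} true? Does the threshold really depend on the Lipschitz constant? How large is it?

\subsection{Statement of main results}
Throughout, $d\ge4$. A \emph{chart} is a system of orthonormal coordinates in which $\Omega$ coincides near a boundary point with $\{x_d>\varphi(x')\}$. We say that $\Omega$ has Lipschitz constant $M$ if every boundary point has a chart with $|\nabla\varphi|\le M$.

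Let $W\!A^{1,2}(\partial\Omega)$ be the closure in $L^2(\partial\Omega)$ of the arrays $(\Phi,\nabla\Phi)|_{\partial\Omega}$ with $\Phi\in C_0^\infty(\R^d)$. By \cite{DKV86}, each $(f,g)$ in this space is the nontangential limit of $(u,\nabla u)$ for exactly one biharmonic $u$ whose nontangential maximal function $(\nabla u)^*$ is in $L^2$, and
\begin{equation}\label{D2}
\norm{(\nabla u)^*}_{L^2(\partial\Omega)}\le C\norm{g}_{L^2(\partial\Omega)}.
\end{equation}
We say that \eqref{MP} holds in $\Omega$ if these solutions satisfy $\norm{\nabla u}_{L^\infty(\Omega)}\le C\norm g_{L^\infty(\partial\Omega)}$ with $C$ independent of the data.

Given open sets $U$ and $G$, we call $u\in W^{2,2}_{\rm loc}(G)$ a \emph{clamped solution} for $U$ in $G$ if $\Delta^2u=0$ in $U\cap G$ and $\chi u\in W_0^{2,2}(U)$ for all $\chi\in C_0^\infty(G)$. Functions in $W_0^{2,2}(U)$ are extended by zero. Put
\[
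E(u;Q,r)=\frac1r\bigg(\fint_{B_r(Q)}|u|^2\bigg)^{1/2}.
\]

\begin{definition}
A \emph{blow-up} of $\Omega$ is a local Hausdorff limit of sets $(\Omega-Q_j)/r_j$, where $Q_j\in\partial\Omega$ converge and $r_j\to0$. An open set $U$ has the \emph{Liouville property} if every clamped solution for $U$ in $\R^d$ with $\sup_{r\ge1}E(u;0,r)<\infty$ vanishes.
\end{definition}

In any chart at $\lim Q_j$, a blow-up is the open epigraph of an entire Lipschitz function vanishing at $0$. Our first result answers the first question.

\begin{theorem}\label{thm.crit}
For a bounded Lipschitz domain $\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] The weak maximum principle \eqref{MP} holds in $\Omega$.
\item[(ii)] There are $C,\alpha>0$ such that, for all $Q\in\partial\Omega$, $0<r\le R\le\diam\Omega$, and all clamped solutions $u$ in $B_R(Q)$,
\begin{equation}\label{decay}
E(u;Q,r)\le C(r/R)^\alpha E(u;Q,R).
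\end{equation}
\item[(iii)] Every blow-up of $\Omega$ has the Liouville property.
\end{itemize}
\end{theorem}

By interior estimates, \eqref{decay} is a boundary $C^{1,\alpha}$ estimate. That such an estimate suffices for \eqref{MP} is the principle behind \cite{Z20}; the new point is that it is also necessary. For finite $p$, Shen \cite{S06} characterized solvability of the $L^p$ Dirichlet problem by a reverse H\"older inequality. Theorem \ref{thm.crit} is a counterpart for $p=\infty$.

We apply the criterion under the following one-sided conditions.

\begin{definition}
Let $0\le\delta<1$. An open set $\Omega$ is \emph{exterior $\delta$-flat} if there is $R>0$ such that, for each $Q\in\partial\Omega$ and $r<R$, some unit vector $\nu=\nu(Q,r)$ satisfies
\[
(x-Q)\cdot\nu\le\delta r\qquad\text{for all }x\in\Omega\cap B_r(Q).
\]
It satisfies the \emph{$\delta$-cone condition} if there is $R>0$ such that, for each $Q\in\partial\Omega$, some unit vector $\nu=\nu(Q)$ satisfies $(x-Q)\cdot\nu\le\delta|x-Q|$ on $\Omega\cap B_R(Q)$.
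\end{definition}

\begin{remark}\label{rmk.rel}
(1) In a $(\delta,\sigma,R)$-quasiconvex domain \cite{JLW10,Z20}, the set $\Omega\cap B_r(Q)$ lies in a convex set whose boundary passes within $\delta r$ of $Q$. A supporting hyperplane shows that $\Omega$ is exterior $\delta$-flat. (2) The $\delta$-cone condition provides exterior cones of half-aperture $\arccos\delta$, and implies exterior $\delta$-flatness. (3) Lipschitz constant $M$ implies the $\delta$-cone condition with $\delta=M/\sqrt{1+M^2}$. (4) Both conditions pass to blow-ups, with $R=\infty$.
\end{remark}

The next theorem contains the main theorem of \cite{Z20} and removes its dependence on the Lipschitz constant.

\begin{theorem}\label{thm.unif}
There is $\delta_0>0$, depending only on $d$, such that \eqref{MP} holds in every bounded Lipschitz domain in $\R^d$ that is exterior $\delta_0$-flat.
\end{theorem}

In dimension four we can locate the threshold. Let $\theta_*=2.24670\ldots$ be the root of $\tan2\theta=2\theta$ in $(\pi/2,3\pi/4)$, and put
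\[
\delta_*=-\cos\theta_*=0.6256\ldots,\qquad M_*=-\cot\theta_*=0.8019\ldots.
\]

\begin{theorem}\label{thm.four}
In a bounded Lipschitz domain $\Omega\subset\R^4$, \eqref{MP} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ satisfies the $\delta$-cone condition with $\delta<\delta_*$, for instance because it has Lipschitz constant $M<M_*$;
\item[(b)] $\Omega$ is exterior $\frac58$-flat, for instance because it is $(\frac58,\sigma,R)$-quasiconvex.
\end{itemize}
It fails in a domain with Lipschitz constant $M_*$. This domain satisfies the $\delta_*$-cone condition and is exterior $\delta_*$-flat.
\end{theorem}

Thus (a) is optimal, and the constant $0.625$ in (b) cannot be raised to $0.626$. In general dimension we obtain the order of the threshold.

\begin{theorem}\label{thm.order}
There are absolute constants $c,C>0$ such that, for every $d\ge4$, \eqref{MP} holds in a bounded Lipschitz domain $\Omega\subset\R^d$ with Lipschitz constant $M$ in each of the following cases:
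\begin{itemize}
\item[(a)] every boundary point has a chart in which $\varphi$ is the sum of a convex function and a $(c/\sqrt d)$-Lipschitz function;
\item[(b)] $\Omega$ satisfies the $\delta$-cone condition with $(1+M^2)\delta\le c/\sqrt d$;
\item[(c)] $\Omega$ is exterior $\delta$-flat with $(1+M^2)\delta\le c/(\sqrt d\log d)$.
\end{itemize}
For every $d\ge4$ it fails in some domain with Lipschitz constant at most $C/\sqrt d$.
\end{theorem}

\begin{remark}
The dependence on $d$ is optimal in (a) and (b), and optimal up to the logarithm in (c). Case (a) places no restriction on $M$. Some questions remain open. For $d\ge5$ we do not find the exact thresholds, and our proof of Theorem \ref{thm.unif} gives no value for $\delta_0$. We do not know whether the logarithm and the factor $1+M^2$ can be removed.
\end{remark}

\subsection{Main idea of proof}
To obtain (ii) from (i) in Theorem \ref{thm.crit}, we apply \eqref{MP} to a potential with sources at many scales at once. By duality, a Green potential then has summable size over these scales. Summability forces geometric decay, as in Datko's theorem on evolution equations \cite{D72}. The passage from (iii) to (ii) is a blow-up argument in the style of \cite{Si97}.

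The Liouville theorems come from weighted estimates in logarithmic polar coordinates, a method due to Maz'ya \cite{M79}. For $d=4$ the weighted form is positive up to the critical cone. In high dimensions it is not positive even in a half-space. Mayboroda and Maz'ya \cite{MM08} overcame this in convex domains with the multiplier $x\cdot\nabla u$, whose boundary term has a sign. Without convexity that sign is lost. We use instead an average of finite dilations, each combined with a small conformal motion of the sphere that pushes the support back into the domain. The resulting test function is admissible, so no boundary term arises. A motion of speed $k$ costs $O(k\sqrt d)$, which explains the threshold $d^{-1/2}$.

Section 2 collects preliminaries. Sections 3 and 4 prove the Liouville theorems, in general dimension and for $d=4$. Section 5 proves the criterion and the positive results, and Section 6 gives the counterexamples.

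\section{Preliminaries}

\subsection{Weak solutions}
If $\partial U$ is locally Lipschitz, a compactly supported function in $W^{2,2}(\R^d)$ belongs to $W^{2,2}_0(U)$ exactly when it vanishes a.e.\ outside $U$. We use this for epigraphs and convex sets.

For data $(\Phi,\nabla\Phi)$ with $\Phi$ smooth, the solution in \eqref{D2} has $(\nabla^2u)^*\in L^2(\partial\Omega)$ by \cite{V90}. It is therefore the variational solution, with $u-\Phi\in W_0^{2,2}(\Omega)$.

\begin{lemma}\label{lem.smooth}
If \eqref{MP} holds for smooth data, with a uniform constant, then it holds in $\Omega$.
\end{lemma}

\begin{proof}
Take $0\le\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. For $x$ near $\partial\Omega$, let $k_\e(x,y)$ be $\eta((x-y)/\e)$ normalized to have integral one in $y\in\partial\Omega$. Set
\[
\Phi_\e(x)=\int_{\partial\Omega}k_\e(x,y)\big[f(y)+g(y)\cdot(x-y)\big]\,d\sigma(y).
\]
Since $\int\nabla_xk_\e\,d\sigma=0$ and $|\nabla_{\tan}f|\le|g|$, the Poincar\'e inequality on $\partial\Omega$ gives
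\[
|\nabla\Phi_\e(x)|\le C\fint_{\partial\Omega\cap B_{C\e}(x)}|g|\,d\sigma,\qquad x\in\partial\Omega .
\]
So the maps $(f,g)\mapsto(\Phi_\e,\nabla\Phi_\e)$ are uniformly bounded on $W\!A^{1,2}$. They converge to the identity on smooth arrays by Taylor's formula, hence on all arrays. Moreover $\norm{\nabla\Phi_\e}_{L^\infty(\partial\Omega)}\le C\norm g_{L^\infty}$. By \eqref{D2}, the gradients of the corresponding solutions converge pointwise to $\nabla u$.
\end{proof}

\subsection{Caccioppoli inequality}

\begin{lemma}\label{lem.cacc}
Let $u$ be a clamped solution, for any open set, in a ball $B_{2r}$ with any center. Then, with $C=C(d)$,
\[
\sum_{j=0}^2r^j\norm{\nabla^ju}_{L^2(B_r)}\le Cr^{-d/2}\norm u_{L^1(B_{2r})}\le C\norm u_{L^2(B_{2r})}.
\]
\end{lemma}

\begin{proof}
The bound by the $L^2$ norm follows by testing with $\chi^4u$ for a cutoff $\chi$; see \cite[Section 4]{MM08}. By the Sobolev inequality, $u$ then satisfies a reverse H\"older inequality on all balls whose doubles lie in $B_{2r}$. In such a family of inequalities the exponent on the right may be lowered to one \cite{IN85}.
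\end{proof}

\section{Weighted estimates}

\subsection{Passage to the cylinder}
Let $U$ be open with $0\notin U$. Write $x=e^\tau\omega$ with $\omega\in S=S^{d-1}$. Let $\cO\subset\R\times S$ be the image of $U$, let $\cO_\tau\subset S$ be its slices, and put $V=W_0^{2,2}(\cO)$. We use the notation
\[
n=d-1,\qquad N=d-2,\qquad D=\partial_\tau,\qquad A=-\Delta_S .
\]
Unmarked norms and inner products are those of $L^2$ on the cylinder or on $S$. For $2-d/2\le\lambda\le1$ put
\[
\mu=2\lambda+d-4\in[0,N],\qquad m=\tfrac14(N^2-\mu^2),\qquad H=A-D^2+m .
\]
From $\Delta=e^{-2\tau}(D^2+ND-A)$ one computes
\begin{equation}\label{pencil}
|x|^{4-\lambda}\Delta^2(|x|^\lambda v)=\big[(H-1)^2+(\mu^2-4)D^2-\mu^2-2\mu D(H+1)\big]v .
\end{equation}
Accordingly we define
\begin{align*}
a(v,w)&=\ip{(H-1)v}{(H-1)w}-(\mu^2-4)\ip{Dv}{Dw}-\mu^2\ip vw,\\
p(v,w)&=a(v,w)+2\mu\ip{(H+1)v}{Dw}.
\end{align*}
Then $p(v,v)=a(v,v)$, and for $w\in C_0^\infty(\cO)$,
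\begin{equation}\label{transfer}
p(v,w)=\int_{\R^d}\Delta(|x|^\lambda v)\,\Delta(|x|^{4-d-\lambda}w)\,dx .
\end{equation}

\begin{lemma}\label{lem.infsup}
Suppose that there is $K$ such that, for all $\lambda\in[2-d/2,1]$ and $v\in V$,
\begin{equation}\label{infsup}
\norm v_{W^{2,2}}\le K\sup\{p(v,w):w\in V,\ \norm w_{W^{2,2}}\le1\}.
\end{equation}
Then $U$ has the Liouville property.
\end{lemma}

\begin{proof}
We prove \eqref{decay} at $Q=0$ for entire clamped solutions, with constants depending only on $d$ and $K$. Letting $R\to\infty$ then gives the lemma. Since \eqref{infsup} is invariant under dilations of $U$, we may take $R=1$.

Let $\chi\in C_0^\infty(B_{3/4})$ equal one on $B_{1/2}$, and put $v_\lambda=|x|^{-\lambda}\chi u$. For $\lambda=2-d/2$, \eqref{transfer} and \eqref{infsup} give $\norm{|x|^{-\lambda}\phi}_{W^{2,2}(\cO)}\le CK\norm{\Delta\phi}_{L^2(\R^d)}$ for $\phi\in C_0^\infty(U)$. By density, $v_{2-d/2}\in V$.

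Suppose that $v_\lambda\in V$ for some $\lambda\in[2-d/2,1]$, and let $0<\alpha<1$. Choose bounded smooth functions $\psi_j(\tau)$, equal to $-\alpha\tau$ on $[-j,0]$, with $|\psi_j'|+|\psi_j''|\le C\alpha$. For $w\in C_0^\infty(\cO)$, Leibniz' rule gives
\[
|p(e^{\psi_j}v_\lambda,w)-p(v_\lambda,e^{\psi_j}w)|\le C\alpha\norm{e^{\psi_j}v_\lambda}_{W^{2,2}}\norm w_{W^{2,2}}.
\]
With $\zeta=|x|^{4-d-\lambda}e^{\psi_j}w$, the equation for $u$ gives
\[
p(v_\lambda,e^{\psi_j}w)=\int\big[\Delta(\chi u)\Delta\zeta-\Delta u\,\Delta(\chi\zeta)\big]dx .
\]
The integrand is supported in $\frac12\le|x|\le\frac34$. By Lemma \ref{lem.cacc}, the integral is at most $C\norm u_{L^2(B_1)}\norm w_{W^{2,2}}$.

Fix $\alpha$ so that $CK\alpha\le\frac12$ and $(d/2-1)/\alpha$ is an integer. Apply \eqref{infsup} to $e^{\psi_j}v_\lambda$, absorb the error, and let $j\to\infty$. We obtain $v_{\lambda+\alpha}\in V$ with norm at most $C\norm u_{L^2(B_1)}$. After finitely many steps,
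\[
\int_{B_{1/2}}|u|^2|x|^{-d-2-2\alpha}\,dx\le C\int_{B_1}|u|^2\,dx,
\]
which implies \eqref{decay}.
\end{proof}

\subsection{Nearly star-shaped sets}
Let $\Theta_t$ be the flow on $S$ of the vector field $X=\nabla_S\omega_d$. It fixes the poles. In the coordinates
\begin{equation}\label{coord}
\omega=(\vartheta\sech\zeta,\tanh\zeta),\qquad\vartheta\in S^{d-2},\ \zeta\in\R,
\end{equation}
it is the translation $\zeta\mapsto\zeta+t$.

\begin{proposition}\label{prop.main}
There is an absolute constant $\e_0>0$ with the following property. Let $0\le k\le\e_0/\sqrt d$, and suppose that
\begin{itemize}
\item[(G1)] for each $s\ge0$, the map $(\tau,\omega)\mapsto(\tau-s-k/d,\Theta_{k(s+1/d)}\omega)$ sends $\cO$ into $\cO$;
\item[(G2)] for each $\tau$, the set $\Theta_k\cO_\tau$ contains no pair of antipodal points.
\end{itemize}
Then \eqref{infsup} holds, and so $U$ has the Liouville property.
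\end{proposition}

\begin{proof}
In this proof $C$ is an absolute constant. Let $0<\eta<1/8$ be a small absolute constant, to be fixed at the end, and put $\e_0=\eta^2$ and $h=\eta/d$. We work with the norm $\norm v_*=\norm{(H+d)v}$. It is equivalent to the $W^{2,2}$ norm, with constants depending only on $d$.

\emph{Step 1: the flow.}
The operator $Z=X-\frac n2\omega_d$ is skew-adjoint on $L^2(S)$. The unitary operator $e^{-tZ}$ is composition with $\Theta_{-t}$ times a positive smooth factor, so it moves supports by $\Theta_t$. The Hessian of $\omega_d$ on $S$ is $-\omega_d$ times the metric, and $|X|^2=1-\omega_d^2$. Direct computation gives
\begin{gather}
\norm{Zz}^2+\tfrac{n(n+2)}4\norm{\omega_dz}^2=\norm{Xz}^2+\tfrac n2\norm z^2\le\ip{(A+d)z}z,\label{Z}\\
[A,Z]=-2\omega_dA+2X-\tfrac{n^2}2\omega_d .\notag
\end{gather}
It follows that $\norm{[A,Z]z}\le C\sqrt d\,\norm{(A+d)z}$. For $v_t=e^{-tZ}v$ and any constant $\beta$, skew-adjointness gives
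\[
\tfrac d{dt}\norm{(H+\beta)v_t}^2=-2\ip{(H+\beta)v_t}{[A,Z]v_t}.
\]
Take $\beta=d$ and apply Gronwall's inequality, and then take $\beta=-1$. Since $Z$ commutes with $D$, we get for $t\ge0$
\begin{equation}\label{flow}
\norm{v_t}_*\le e^{C\sqrt d\,t}\norm v_*,\qquad|a(v_t,v_t)-a(v,v)|\le(e^{C\sqrt d\,t}-1)\norm v_*^2 .
\end{equation}
The same argument on $S$ gives $\norm{(A+d)z_t}\le e^{C\sqrt d\,t}\norm{(A+d)z}$. Interpolating with $\norm{z_t}=\norm z$, we obtain
\begin{equation}\label{flow1}
\ip{(A+d)z_t}{z_t}\le e^{C\sqrt d\,t}\ip{(A+d)z}z .
\end{equation}

\emph{Step 2: the slices.}
Let $z$ be Lipschitz with compact support in $\cO_\tau$, and let $\bar z$ be its mean over $S$. We claim that, for small $\eta$,
\begin{equation}\label{slice}
\norm{\nabla_Sz}^2\ge0.9\,n\norm z^2,\qquad\norm z^2\le4\norm{z-\bar z}^2 .
\end{equation}
Put $y=e^{-kZ}z$. By (G2), the functions $y(\omega)$ and $y(-\omega)$ have disjoint supports. Their difference has mean zero, so $\norm{\nabla_Sy}^2\ge n\norm y^2$. Now \eqref{flow1} gives the first inequality. For the second, (G2) gives $|\Theta_k\cO_\tau|\le|S|/2$. By \eqref{Z},
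\[
|\cO_\tau|^{1/2}=\norm{\mathbf 1_{\Theta_k\cO_\tau}\,e^{-kZ}1}\le(2^{-1/2}+k\sqrt d)|S|^{1/2}.
\]
Thus $|\cO_\tau|\le\frac34|S|$, and $\norm{\bar z}^2\le\frac34\norm z^2$ by the Cauchy--Schwarz inequality.

For $z\in C_0^\infty(\cO_\tau)$, Bochner's formula reads $\norm{Az}^2=\norm{\nabla_S^2z}^2+N\norm{\nabla_Sz}^2$. Applying \eqref{slice} to $|\nabla_Sz|$ and then to $z$, we find
\[
\norm{(A-1)z}^2\ge(1.9\,n-3)\,0.9\,n\norm z^2\ge\tfrac32N^2\norm z^2 .
\]
Also $A-1$ is nonnegative on the slices. Hence, for $v\in V$,
\[
\norm{(H-1)v}^2=\norm{(A+m-1)v}^2+2\ip{(A+m-1)Dv}{Dv}+\norm{D^2v}^2\ge\tfrac32N^2\norm v^2 .
\]
This implies $\norm v_*\le4\norm{(H-1)v}$, and therefore
\begin{equation}\label{coer}
a(v,v)\ge\tfrac1{50}\norm v_*^2-\mu^2\norm{Dv}^2\qquad\text{for all }v\in V.
\end{equation}

\emph{Step 3: the negative term.}
Fix $v\in V$ and let $\hat v(b)$ be its unitary Fourier transform in $\tau$. Put $T_0=(1-hD)^{-1}$ and
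\[
J=\ip{(H+1)DT_0v}{DT_0v},\qquad J'=\ip{(H+d)DT_0v}{DT_0v}.
\]
We have $A\ge n$ on functions of mean zero, and $b^2\le b^2/(1+h^2b^2)+h^2b^4$. So the second inequality in \eqref{slice}, applied to $Dv$, gives
\[
n\norm{Dv}^2\le4J+4nh^2\norm v_*^2 .
\]
Since $\mu\le n$ and $J'\le J+n\norm{Dv}^2$, it follows that
\begin{equation}\label{J}
\mu^2\norm{Dv}^2\le4\mu J+4\eta^2\norm v_*^2,\qquad\mu J'\le5\mu J+4\eta^2\norm v_*^2 .
\end{equation}

\emph{Step 4: the test function.}
Define
\[
P_s=e^{(s+k/d)D}e^{-k(s+1/d)Z},\qquad T=\frac1h\int_0^\infty e^{-s/h}P_s\,ds .
\]
By (G1) and \eqref{flow}, $P_s$ maps $V$ into $V$ with norm at most $e^{C\eta^2(s+1/d)}$ with respect to $\norm\cdot_*$. So $T$ is bounded on $V$. We estimate the two terms of
\[
p(v,v-Tv)=a(v,v-Tv)-2\mu\ip{(H+1)v}{DTv}.
\]

For the first term put $y_s=v-P_sv\in V$. Since $a$ is symmetric,
\[
2a(v,y_s)=a(y_s,y_s)+a(v,v)-a(P_sv,P_sv).
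\]
By \eqref{flow}, the last two terms together are at least $-(e^{C\eta^2(s+1/d)}-1)\norm v_*^2$. Since $k\le1$ and $k/d\le h$, \eqref{Z} gives
\[
\norm{\hat y_s(b)}^2\le(s+h)^2\big(|b|\norm{\hat v}+\norm{Z\hat v}\big)^2\le2(s+h)^2\ip{(H+d)\hat v(b)}{\hat v(b)}.
\]
Apply \eqref{coer} to $y_s$. Frequencies $|b|\ge8\mu$ contribute a nonnegative amount, and for the others $h|b|\le1$. Hence
\[
a(y_s,y_s)\ge-\mu^2\int_{|b|\le8\mu}b^2\norm{\hat y_s(b)}^2\,db\ge-4\mu^2(s+h)^2J' .
\]
Averaging in $s$ and using $\mu h\le\eta$, we obtain
\begin{equation}\label{sym}
h^{-1}a(v,v-Tv)\ge-C\eta\big(\mu J'+\norm v_*^2\big).
\end{equation}

For the second term, $D$ and $Z$ are commuting skew-adjoint operators. On their joint spectrum $(ib,i\xi)$, the symbols of $T$ and $T_0$ satisfy
\[
T=\frac{e^{i(k/d)(b-\xi)}}{1-ih(b-k\xi)},\qquad|T-T_0|\le\Big(\frac kd(|b|+|\xi|)+hk|\xi|\Big)|T_0| .
\]
With \eqref{Z}, this gives $\norm{D(T-T_0)v}\le C(k/d)(J')^{1/2}$. Writing $v=(1-hD)T_0v$ shows that $\ip{(H+1)v}{DT_0v}=-hJ$. Since $k\sqrt\mu\le\eta^2$,
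\begin{equation}\label{skew}
\begin{aligned}
-2\mu h^{-1}\ip{(H+1)v}{DTv}&\ge2\mu J-C\mu k\eta^{-1}\norm v_*(J')^{1/2}\\
&\ge2\mu J-C\eta\big(\mu J'+\norm v_*^2\big).
\end{aligned}
\end{equation}

Finally take $w=v+3h^{-1}(v-Tv)\in V$. By \eqref{coer}--\eqref{skew},
\[
p(v,w)\ge\tfrac1{50}\norm v_*^2+2\mu J-C\eta\big(\mu J+\norm v_*^2\big)\ge\tfrac1{100}\norm v_*^2
\]
for small $\eta$. As $\norm w_*\le Ch^{-1}\norm v_*$, this proves \eqref{infsup}.
\end{proof}

\begin{remark}\label{rmk.convex}
If $U$ is convex and $0\in\partial U$, then (G1) and (G2) hold with $k=0$. The Liouville property does not depend on the choice of origin. So every nonempty convex open set other than $\R^d$ has it, as one also expects from \cite{MM08}.
\end{remark}

\subsection{Nearly convex graphs}
Let $U=\{x_d>\varphi(x')\}$, where $\varphi:\R^{d-1}\to\R$ is Lipschitz and $\varphi(0)=0$. Consider the condition
\begin{equation}\label{H}
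\varphi((1-s)x+sy)\le(1-s)\varphi(x)+s\varphi(y)+\kappa\big(s+\tfrac1d\big)|x-y|
\end{equation}
for all $x,y\in\R^{d-1}$ and $0\le s\le1$.

\begin{lemma}\label{lem.graph}
If \eqref{H} holds with $12\kappa\le\e_0/\sqrt d$, then $U$ has the Liouville property.
\end{lemma}

\begin{proof}
We check (G1) and (G2) with $k=12\kappa$. The upper half of the vertical axis lies in $U$ and the lower half does not, so we may ignore the poles. In the coordinates \eqref{coord}, $x\in U$ means that $\sinh\zeta>\varphi(x')/|x'|$.

First suppose that $4\kappa(s+1/d)\le t\le s\le\frac14$. The map $(\tau,\zeta)\mapsto(\tau-s,\zeta+t)$ sends $x'$ to $\rho x'$, where
\[
\rho=e^{-s}\cosh\zeta/\cosh(\zeta+t)\in[e^{-2s},1].
\]
Thus $\rho\ge\frac12$ and $1-\rho\le2s$. For $x\in U$, \eqref{H} on the segment from $x'$ to $0$ gives
\[
\frac{\varphi(\rho x')}{|\rho x'|}\le\frac{\varphi(x')}{|x'|}+2\kappa\big(2s+\tfrac1d\big)<\sinh\zeta+t\le\sinh(\zeta+t).
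\]
So this map preserves $\cO$.

Now let $s\ge0$ be arbitrary, and put $s'=s+k/d$ and $t=k(s+1/d)\le s'$. Split the map in (G1) into $j$ equal steps, where $j$ is an integer with $4s'<j\le4s'+1$. Then $s'+j/d\le2s'+1/d\le3(s+1/d)$, so $t/j\ge4\kappa(s'/j+1/d)$. Each step therefore preserves $\cO$, which proves (G1).

If (G2) fails, then $U$ contains points $x=(r_1\vartheta,r_1\sinh\zeta_1)$ and $y=(-r_2\vartheta,r_2\sinh\zeta_2)$ with $|x|=|y|$ and $\zeta_1+\zeta_2=-2k$. It follows that $\sinh\zeta_1+\sinh\zeta_2\le-2k$ and $e^{-2k}\le r_1/r_2\le e^{2k}$. In particular $r_1r_2\ge\frac15(r_1+r_2)^2$. Applying \eqref{H} at the point $0$ of the segment $[x',y']$, we get
\[
0<\frac{r_1r_2}{r_1+r_2}(\sinh\zeta_1+\sinh\zeta_2)+\tfrac54\kappa(r_1+r_2)\le\big(\tfrac54\kappa-\tfrac25k\big)(r_1+r_2)\le0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem.H}
Let $\varphi$ be $M$-Lipschitz, put $M_1=\sqrt{1+M^2}$, and let $\delta\le1/(4M_1)$. If $U$ satisfies the $\delta$-cone condition with $R=\infty$, then \eqref{H} holds with $\kappa=4M_1^2\delta$. If $U$ is exterior $\delta$-flat with $R=\infty$, then \eqref{H} holds with $\kappa=CM_1^2\delta\log d$, where $C$ is absolute.
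\end{lemma}

\begin{proof}
For $Q\in\partial U$, the ball of radius $r/(2M_1)$ about $Q+\frac r2e_d$ lies in $U\cap B_r(Q)$. So in either case $-\nu_d\ge1/M_1-2\delta\ge1/(2M_1)$.

Fix $x,y$, and by scaling assume $|x-y|=1$. Let $Q_s$ be the point of the graph above $(1-s)x+sy$, and write
\[
(1-s)(Q_0-Q_s)+s(Q_1-Q_s)=-g(s)e_d .
\]
We must show that $g(s)\le\kappa(s+1/d)$. Take the scalar product with the vector $\nu$ at $Q_s$. Under the cone condition this gives $g(s)\le4M_1^2\delta\,s(1-s)$, as required.

Under flatness, take $s=\frac12$ and $r=M_1$. This gives $g(\frac12)\le\delta':=2M_1^2\delta$. The same estimate on subsegments gives
\[
g(s)\le\tfrac12g(2s)+2\delta's,\qquad0\le s\le\tfrac12,
\]
and a symmetric inequality for $s\ge\frac12$. At a maximum point these yield $\max g\le2\delta'$. Iteration then gives $g(s)\le\delta's(4+2\log_2(1/s))$. It remains to use $s\log(1/s)\le s\log d+1/d$.
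\end{proof}

\section{Dimension four}

Let $d=4$ and $\Lambda=A+1$. The eigenvalues of $\Lambda$ on $S^3$ are $1,4,9,\dots$. For functions on $S^3$ put
\[
q_0(z)=\norm{\Lambda z}^2-4\ip{\Lambda z}z,\qquad q_1(z)=\ip{(\Lambda-2)z}z .
\]
For $2.246\le\ell<\theta_*$ put
\[
\beta_\ell=2-\frac{\pi^2}{\ell^2}\in(0,0.046),\qquad\gamma_\ell=4\Big(\frac{\theta_*^2}{\ell^2}-1\Big)\frac{\pi^2}{\ell^2}\in(0,0.005).
\]

\begin{lemma}\label{lem.cap}
Let $z$ be smooth with compact support in an open cap of angular radius $\ell$. Then $q_1(z)\ge-\beta_\ell\norm z^2$, and
\begin{equation}\label{cap}
q_0(z)+2b^2q_1(z)+b^4\norm z^2\ge\gamma_\ell\norm z^2\qquad\text{for all }b\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Split $z$ into its average over rotations about the axis of the cap and a remainder. The two parts are orthogonal for all the forms involved, so we treat them separately, with $\norm z=1$.

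The remainder is orthogonal to constants, so $q_1\ge0$. Its component $z_1$ of degree one is a multiple of a coordinate function orthogonal to the axis. The complement of the cap contains the opposite cap of radius $\pi/4$. That cap carries the fraction
\[
\int_0^{\pi/4}\sin^4\theta\,d\theta\Big/\int_0^\pi\sin^4\theta\,d\theta>\frac1{45}
\]
of the squared norm of this coordinate function. By the Cauchy--Schwarz inequality, $\norm{z_1}^2\le\frac{44}{45}$. Hence $q_0(z)\ge9\cdot5\,(1-\norm{z_1}^2)\ge1$.

In the rotationally symmetric case write $z=\psi(\theta)/\sin\theta$, where $\theta$ is the polar angle and $\psi\in C_0^\infty(-\ell,\ell)$ is odd. Then $\Lambda z=-\psi''/\sin\theta$. With a constant multiple of the $L^2(0,\ell)$ norm for $\psi$,
\[
\norm\psi=1,\qquad q_0=\norm{\psi''}^2-4\norm{\psi'}^2,\qquad q_1=\norm{\psi'}^2-2 .
\]
Odd functions in $W_0^{1,2}(-\ell,\ell)$ satisfy $\norm{\psi'}\ge(\pi/\ell)\norm\psi$, which gives the bound for $q_1$.

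The odd clamped eigenfunctions of $\psi''''+k^2\psi''=0$ are
\[
\psi_j=\sin k_j\theta-k_j\theta\cos k_j\ell,\qquad\tan k_j\ell=k_j\ell .
\]
They form a basis orthogonal for both $\norm{\psi'}^2$ and $\norm{\psi''}^2$. Here $k_1\ell=2\theta_*$ and $k_2\ell>2\pi$. Thus $q_0\ge(k_1^2-4)\norm{\psi'}^2\ge\gamma_\ell$, which proves \eqref{cap} if $q_1\ge0$.

Suppose that $q_1<0$, that is, $\norm{\psi'}^2<2$. Write $\psi=t\psi_1+\phi$, with $\phi$ in the closed span of the other eigenfunctions. Integration gives $\norm{\psi_1'}^2=\frac35k_1^2\norm{\psi_1}^2\ge\frac{12}5\norm{\psi_1}^2$. Therefore $\norm{t\psi_1}^2\le\frac56$ and $\norm\phi>0.087$. Consequently
\[
q_0\ge(k_2^2-4)\frac{\pi^2}{\ell^2}\norm\phi^2>3.8\cdot1.95\cdot0.087^2>0.05 .
\]
The left side of \eqref{cap} is at least $q_0-\beta_\ell^2>0.04>\gamma_\ell$.
\end{proof}

\begin{proposition}\label{prop.four}
Let $U\subset\R^4$ be open with $0\in\partial U$. Suppose that $U$ satisfies the $\delta$-cone condition with $\delta<\delta_*$, or is exterior $\frac58$-flat, with $R=\infty$. Then $U$ has the Liouville property.
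\end{proposition}

\begin{proof}
For $0\le\lambda\le1$ and $v\in C_0^\infty(\cO)$, expanding the definition gives
\begin{align*}
p(v,v)={}&\norm{\Lambda v}^2-2(1+\lambda^2)\ip{\Lambda v}v+(1-\lambda^2)^2\norm v^2\\
&+2\ip{(\Lambda+1-3\lambda^2)Dv}{Dv}+\norm{D^2v}^2 .
\end{align*}
This is at least
\[
\mathcal Q(v):=\int_\R\big[q_0(v)+2q_1(Dv)\big]d\tau+\norm{D^2v}^2=\norm{(\Lambda-D^2)v}^2-4\ip{(\Lambda-D^2)v}v .
\]
Since $\mathcal Q(v)\ge\frac12\norm{(\Lambda-D^2)v}^2-8\norm v^2$, \eqref{infsup} follows once we show that $\mathcal Q(v)\ge c\norm v^2$.

Under the cone condition all slices lie in one cap of radius $\ell\in[2.246,\theta_*)$. Applying \eqref{cap} to the real and imaginary parts of $\hat v(b)$ gives $\mathcal Q(v)\ge\gamma_\ell\norm v^2$.

Under flatness each slice lies in a cap of radius $\ell=2.246>\arccos(-\frac58)$, whose center may depend on $\tau$. Apply Lemma \ref{lem.cap} on each slice, with $b=0$, and use $\norm{Dv}^2\le\norm v\norm{D^2v}$. We obtain
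\[
\mathcal Q(v)\ge\gamma_\ell\norm v^2-2\beta_\ell\norm v\norm{D^2v}+\norm{D^2v}^2\ge(\gamma_\ell-\beta_\ell^2)\norm v^2 .
\]
For this $\ell$ we have $\gamma_\ell>0.0048$ and $\beta_\ell^2<0.0022$.
\end{proof}

\section{Maximum principle}

In the next four lemmas, constants may depend on $\Omega$.

\begin{lemma}\label{lem.suff}
Condition {\rm(ii)} of Theorem \ref{thm.crit} implies \eqref{MP}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.smooth} we may take smooth data $\Phi$ with $|\nabla\Phi|\le1$ on $\partial\Omega$. Fix $x\in\Omega$ and a nearest boundary point $Q$, and put $\rho=|x-Q|$ and $r_k=2^k\rho$. After subtracting a constant, $\Phi(Q)=0$. Since $\partial\Omega$ is connected and Lipschitz, $|\Phi(y)|\le C|y-Q|$ on $\partial\Omega$.

Take a smooth partition of unity $\{\chi_k\}_{k\ge0}$ with $|\nabla\chi_k|\le C/r_k$, where $\chi_k$ is supported in $\overline{B_{8r_k}(Q)}$ and vanishes on $B_{2r_k}(Q)$ for $k\ge1$. Let $u_k$ be the solution with data $\chi_k\Phi$. Then $u=\sum u_k$, and $u_k=0$ if $k\ge1$ and $2r_k>\diam\Omega$. By \eqref{D2},
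\[
\int_{\Omega\cap B_{2r_k}(Q)}|\nabla u_k|^2\le Cr_k\int_{\partial\Omega}|(\nabla u_k)^*|^2\,d\sigma\le Cr_k^d .
\]
Interior estimates give $|\nabla u_0(x)|\le C$. For $k\ge1$, $u_k$ is a clamped solution in $B_{2r_k}(Q)$, and $E(u_k;Q,2r_k)\le C$ by the Poincar\'e inequality. Interior estimates and \eqref{decay} give
\[
|\nabla u_k(x)|\le CE(u_k;Q,2\rho)\le C2^{-k\alpha}.
\]
Summing over $k$ proves the lemma.
\end{proof}

For the converse, place the origin at an arbitrary boundary point. Given $r>0$ and an integer $K$ with $8^Kr\le\diam\Omega$, put $\rho_k=8^kr$ and $A_k=\{\rho_{k-1}<|x|<\rho_k\}$ for $1\le k\le K$.

\begin{lemma}\label{lem.scales}
Assume \eqref{MP}. Let $F_k\in C_0^\infty(A_k\cap\Omega)$ with $|F_k|\le\rho_k^{-3}$, and let $z\in W_0^{2,2}(\Omega)$ solve $\Delta^2z=\sum_{k=1}^KF_k$. Then $|z(x)|\le C|x|$, with $C$ independent of $r$, $K$ and the boundary point.
\end{lemma}

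\begin{proof}
Let $\Phi_k$ be the convolution of $F_k$ with the fundamental solution of $\Delta^2$. Then
\begin{equation}\label{pot}
|\nabla\Phi_k(x)|\le C\min\{1,(\rho_k/|x|)^{d-3}\},\qquad|\nabla^2\Phi_k(x)|\le C/\rho_k .
\end{equation}
Choose a ball $B_{c\rho_k}(y_k)\subset B_{\rho_k}\setminus\overline\Omega$, and put
\[
\Psi_k(x)=\rho_k^d\,\xi_k\cdot\nabla|x-y_k|^{2-d}.
\]
The Hessian of $|x|^{2-d}$ is invertible, with all eigenvalues comparable in size to $|x|^{-d}$. So we can choose $|\xi_k|\le C$ with $\nabla\Psi_k(0)=\nabla\Phi_k(0)$. Outside $B_{c\rho_k/2}(y_k)$, the function $\Psi_k$ is harmonic and satisfies the bounds \eqref{pot}. Therefore
\[
|\nabla(\Phi_k-\Psi_k)(x)|\le C\min\{|x|/\rho_k,\ \rho_k/|x|\}\qquad\text{on }\overline\Omega .
\]
It follows that $\Phi=\sum_k(\Phi_k-\Psi_k)$ is smooth near $\overline\Omega$ and has $|\nabla\Phi|\le C$ on $\overline\Omega$, uniformly in $K$.

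The function $\Phi-z$ is the biharmonic solution with data $\Phi$. By \eqref{MP}, $|\nabla z|\le C$ in $\Omega$. So the zero extension of $z$ is $C$-Lipschitz, and it vanishes at the origin.
\end{proof}

\begin{lemma}\label{lem.nec}
The estimate \eqref{MP} implies condition {\rm(ii)} of Theorem \ref{thm.crit}.
\end{lemma}

\begin{proof}
Let $u$ be a clamped solution in $B_R$, write $E(\rho)=E(u;0,\rho)$, and suppose that $8^Kr\le R$. Let $w\in W_0^{2,2}(\Omega)$ solve $\Delta^2w=u\mathbf 1_{B_r}$. With $z$ as in Lemma \ref{lem.scales},
\[
\sum_k\int F_kw=\int\Delta z\,\Delta w=\int_{B_r}uz\le Cr^{d+2}E(r).
\]
Taking the supremum over the $F_k$ gives
\begin{equation}\label{sum}
\sum_{k=1}^K\rho_k^{-3}\norm w_{L^1(A_k)}\le Cr^{d+2}E(r).
\end{equation}

Let $\chi_k$ be a standard cutoff, equal to one on $B_{\rho_k/4}$ and supported in $B_{\rho_k/2}$. Test the equation for $w$ with $\chi_ku$, and the equation for $u$ with $\chi_kw$. Subtracting,
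\[
\int_{B_r}u^2=\int\big[\Delta w\,\Delta(\chi_ku)-\Delta u\,\Delta(\chi_kw)\big].
\]
The integrand is supported in $\rho_k/4\le|x|\le\rho_k/2$. Both $u$ and $w$ are clamped solutions in $A_k$. Cover the support by a bounded number of balls of radius $\rho_k/32$ and apply Lemma \ref{lem.cacc}. This yields, for each $k$,
\[
r^{d+2}E(r)^2\le C\rho_k^{-4-d/2}\norm u_{L^2(B_{\rho_k})}\norm w_{L^1(A_k)}\le CE(\rho_k)\,\rho_k^{-3}\norm w_{L^1(A_k)} .
\]
Choosing the $k$ for which the term in \eqref{sum} is smallest, we conclude that
\[
E(r)\le\frac{C_0}K\max_{1\le k\le K}E(8^kr),
\]
with $C_0$ independent of $K$.

Fix $K\ge2C_0$ and iterate until the radius exceeds $8^{-K}R$. Each step gains a factor $\frac12$ and multiplies the radius by at most $8^K$. At the final radius, $E\le CE(R)$. This gives \eqref{decay} with $\alpha=1/(3K)$.
\end{proof}

\begin{lemma}\label{lem.blow}
Conditions {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm.crit} are equivalent.
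\end{lemma}

\begin{proof}
Suppose that (ii) fails. For each $j$ there are $Q_j$, radii $r_j\le R_j$, and a clamped solution $u_j$ in $B_{R_j}(Q_j)$ such that $E_j=E(u_j;Q_j,\cdot)$ satisfies
\[
E_j(r_j)>j(r_j/R_j)^{1/j}E_j(R_j).
\]
Let $\rho_j$ maximize $\rho^{-1/j}E_j(\rho)$ on $[r_j,R_j]$. Since $E_j(\rho)\le(R_j/\rho)^{1+d/2}E_j(R_j)$, we have $R_j/\rho_j\to\infty$, and hence $\rho_j\to0$.

The functions $v_j(x)=u_j(Q_j+\rho_jx)/(\rho_jE_j(\rho_j))$ satisfy $E(v_j;0,1)=1$ and $E(v_j;0,t)\le t^{1/j}$ for $1\le t\le R_j/\rho_j$. By Lemma \ref{lem.cacc}, a subsequence converges weakly in $W^{2,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. We may assume that the rescaled domains converge to a blow-up. The limit is a nonzero clamped solution there, with $E\le1$ for $t\ge1$. So (iii) fails.

Conversely, assume (ii). Let $U=\{x_d>\varphi(x')\}$ be the limit of the rescaled domains $\Omega_j$, and let $u$ be a clamped solution for $U$ in $\R^d$. Fix $R$, and let $G=\{|x'|<R,\ |x_d|<(M+1)R\}$, where $M$ is the Lipschitz constant of the chart. There are $t_j\downarrow0$ such that $u^j=u(\cdot-t_je_d)$ vanishes on $G\setminus\Omega_j$.

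Choose $\zeta_j\in W_0^{2,2}(\Omega_j\cap G)$ so that $u^j+\zeta_j$ is biharmonic in $\Omega_j\cap G$. The $\zeta_j$ are bounded in $W_0^{2,2}(G)$. Any weak limit vanishes outside the Lipschitz domain $U\cap G$ and is biharmonic inside it, so it is zero. Thus $u^j+\zeta_j\to u$ in $L^2(G)$, and \eqref{decay} passes to the limit:
\[
E(u;0,r)\le C(r/R)^\alpha E(u;0,R)\qquad\text{for all }r\le R.
\]
Letting $R\to\infty$ gives the Liouville property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.crit}]
Combine Lemmas \ref{lem.suff}, \ref{lem.nec} and \ref{lem.blow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.unif}]
Suppose that no $\delta_0$ works. By Theorem \ref{thm.crit} there are $\delta_j\downarrow0$ and epigraphs $U_j$, exterior $\delta_j$-flat at all scales, that lack the Liouville property. Let $u_j$ be corresponding nonzero solutions. Choose a radius $r\ge1$ at which $E(u_j;0,r)$ is at least half its supremum over $r\ge1$, and rescale. We may then assume that
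\[
E(u_j;0,1)\ge\tfrac12,\qquad E(u_j;0,r)\le1\quad\text{for }r\ge1 .
\]
The constant in Lemma \ref{lem.cacc} does not depend on the domain. So along a subsequence $u_j\to u\ne0$ weakly in $W^{2,2}_{\rm loc}$, strongly in $L^2_{\rm loc}$, and a.e. We may also assume that the complements $F_j=\R^d\setminus U_j$ converge in the local Hausdorff sense to a closed set $F\ni0$. Then $u$ is biharmonic in $U=\R^d\setminus F$.

We claim that $u=0$ a.e.\ on $F$. Let $x\in F$ and $s>0$. For large $j$, the ball $B_{s/2}(x)$ either lies in $F_j$ or meets $\partial U_j$. In both cases $|F_j\cap B_s(x)|\ge c(d)s^d$, by flatness in the second case. Hence $|\{u=0\}\cap B_s(x)|\ge c(d)s^d$. So no point of $F$ is a density point of $\{u\ne0\}$, which proves the claim. In particular $U\neq\emptyset$.

Each $P\in\partial U$ is a limit of points $P_j\in\partial U_j$. Flatness at $P_j$ on the scale $\delta_j^{-1/2}$ gives, in the limit, a unit vector $\nu$ with $(x-P)\cdot\nu\le0$ on $U$. The inequality is strict because $U$ is open. So no segment with endpoints in $U$ meets $\partial U$, and $U$ is convex. Thus $u$ is a nonzero clamped solution for a convex set, with $E(u;0,r)\le1$ for $r\ge1$. This contradicts Remark \ref{rmk.convex}.
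\end{proof}

\begin{proof}[Proof of the positive statements in Theorems \ref{thm.four} and \ref{thm.order}]
By Theorem \ref{thm.crit} it suffices to prove the Liouville property for each blow-up. For Theorem \ref{thm.four}, this follows from Remark \ref{rmk.rel} and Proposition \ref{prop.four}.

In case (a) of Theorem \ref{thm.order}, the chart satisfies \eqref{H} locally with $\kappa=2c/\sqrt d$, and \eqref{H} passes to blow-ups. In cases (b) and (c), Lemma \ref{lem.H} gives \eqref{H} for the blow-up, with $\kappa$ at most an absolute multiple of $c/\sqrt d$. Lemma \ref{lem.graph} applies if $c$ is small.
\end{proof}

\section{Counterexamples}

Homogeneous solutions in cones are the classical source of counterexamples \cite{MR92,PV93}. Here we need to keep track of the aperture. For $\pi/2<\ell<\pi$ let $K_\ell=\{x_d>|x|\cos\ell\}$. Let $\Omega_\ell$ be a bounded domain that coincides with $K_\ell$ near $0$, and whose boundary is connected and smooth away from $0$. It has Lipschitz constant $-\cot\ell$, and $K_\ell$ is one of its blow-ups. By Theorem \ref{thm.crit}, \eqref{MP} fails in $\Omega_\ell$ if $K_\ell$ carries a nonzero homogeneous clamped solution of degree $\lambda\le1$.

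\begin{proof}[End of the proof of Theorem \ref{thm.four}]
Let $\theta$ be the angle between $x$ and $e_4$. In $K_{\theta_*}$ put
\[
u(x)=|x|\,\frac{\psi(\theta)}{\sin\theta},\qquad\psi(\theta)=\sin2\theta-2\theta\cos2\theta_* .
\]
For $\lambda=1$ and functions independent of $\tau$, the operator in \eqref{pencil} is $\Lambda(\Lambda-4)$. Since $\psi''''+4\psi''=0$, the function $u$ is biharmonic. Also $\psi(\theta_*)=\psi'(\theta_*)=0$, so its zero extension lies in $W^{2,2}_{\rm loc}(\R^4)$. Hence \eqref{MP} fails in $\Omega_{\theta_*}$. The stated geometric properties follow from Remark \ref{rmk.rel}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.order}]
The case $d=4$ has just been treated, so let $d\ge5$. Suppose that some nonzero $z\in W_0^{2,2}(K_\ell\cap S)$ satisfies
\begin{equation}\label{test}
\norm{(A-1)z}\le N\norm z .
\end{equation}
Consider the minimum of $\norm{(A+m-1)y}^2-\mu^2$ over $y\in W_0^{2,2}(K_\ell\cap S)$ with $\norm y=1$. It is continuous in $\mu$, positive at $\mu=0$, and nonpositive at $\mu=N$. So it vanishes at some $\mu\in(0,N]$. By \eqref{pencil}, a minimizer $y$ gives a biharmonic function $|x|^\lambda y(\omega)$ with $2-d/2<\lambda\le1$. The lower bound on $\lambda$ puts its zero extension in $W^{2,2}_{\rm loc}(\R^d)$. Hence \eqref{MP} fails in $\Omega_\ell$.

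To arrange \eqref{test}, fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,-\frac34]$ and equals one on $[-\frac12,\infty)$. Let $L\ge1$, suppose that $d\ge4L^2$, and put
\[
t=L/\sqrt d,\qquad\cos\ell=-t,\qquad z=\chi(\omega_d/t).
\]
Then $|Az|\le Cd$, and $Az$ is supported in $\{|\omega_d|\ge t/2\}$. Since $\omega_d^2$ has mean $1/d$, this set has measure at most $4|S|/L^2$. As $\norm z^2\ge|S|/2$, we obtain $\norm{(A-1)z}\le(1+Cd/L)\norm z$. So \eqref{test} holds for a large absolute $L$, and $\Omega_\ell$ has Lipschitz constant at most $2L/\sqrt d$.

Finitely many dimensions $5\le d<4L^2$ remain. In each of them a point of $S$ has zero $W^{2,2}$ capacity. Thus the constant function, which satisfies \eqref{test} strictly, can be approximated in $W^{2,2}(S)$ by functions vanishing near the south pole. So \eqref{test} holds for some $\ell<\pi$, and it suffices to enlarge $C$.
\end{proof}

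\end{document}
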